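# Sharp channels of energy around multi-solitons in even dimensions, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the energy radiated outside the light cone by the linearized energy-critical wave equation, in every even dimension $N\ge4$ and for non-radial data. It is the squared distance, in an explicit Hilbert norm, to a space of non-radiative profiles, which we classify. The result extends to well-separated concentric multi-solitons, with a small error and constants independent of the number of solitons. For radial data and $N\geq 6$, it improves the logarithmic loss in the estimates of Collot–Duyckaerts–Kenig–Merle and Contreras Hip to its square root, which is optimal. For non-radial data, we show that those estimates fail on every subspace of finite codimension.

## 1. Introduction

### 1.1 Setting

Throughout, $N\ge4$ is even, $\Box=\partial_t^2-\Delta$, and $\mathcal H=\dot H^1\times L^2(\mathbb R^N)$ has norm $\|\cdot\|$. The potential $V$ is real and measurable, and
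$$|V(x)|\le C\langle x\rangle^{-2-\delta}\quad\text{for some }\delta\in(0,\tfrac14].\tag{1.1}$$
The main example is $V_W=-\frac{N+2}{N-2}W^{4/(N-2)}$, where $W=(1+\frac{|x|^2}{N(N-2)})^{-(N-2)/2}$.

For $\lambda_1>\dots>\lambda_J>0$ put
$$V_j=\lambda_j^{-2}V(\cdot/\lambda_j),\qquad V_\lambda=\sum_jV_j,\qquad \gamma=\max_j\lambda_{j+1}/\lambda_j,$$
with $\gamma=0$ if $J=1$. If $(\Box+V_\lambda)u=0$ with data $f=(u_0,u_1)\in\mathcal H$, the exterior energy is
$$E_\lambda(f)=\sum_\pm\lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{t,x}u|^2dx .$$
We write $E(f)$ when $J=1$ and $\lambda_1=1$.

Let $\mathcal Z$ be the kernel of $-\Delta+V$ in $\dot H^1$. It is finite-dimensional because $(-\Delta)^{-1}V$ is compact. For $V_W$ it is spanned by $\Lambda W=\frac{N-2}2W+x\cdot\nabla W$ and the $\partial_iW$ [R]. For $N\ge6$ and radial $V$, let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the sum of the $J$ rescaled copies of $\mathcal Z\times\mathcal Z$.

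**Logarithmic coordinates.** Write $x=r\omega$, $r=e^s$, $\omega\in\mathbb S=\mathbb S^{N-1}$. We identify $f$ with the pair $(f_0,f_1)=(r^{(N-2)/2}u_0,\,r^{N/2}u_1)$ on $\mathbb R\times\mathbb S$. Rescaling becomes translation in $s$, and
$$\|f\|^2=\int_{\mathbb R}\big(\|\partial_sf_0\|_{L^2(\mathbb S)}^2+\|f(s)\|_{\mathfrak h}^2\big)ds,\qquad \|c\|_{\mathfrak h}^2=\int_{\mathbb S}|\nabla_\omega c_0|^2+\tfrac{(N-2)^2}4c_0^2+c_1^2,$$
where $\mathfrak h=H^1\times L^2(\mathbb S)$. Let $|f|_\sigma^2$ be the same integral over $|s-\sigma|<1$. It is comparable to the integral of $|\nabla u_0|^2+u_0^2/r^2+u_1^2$ over $e^{\sigma-1}<|x|<e^{\sigma+1}$. Put
$$s_j=\log\lambda_j,\qquad d(s)=\min_j|s-s_j|,\qquad I_j=\{s:d(s)=|s-s_j|\}.$$

**Parity.** Let $Pf=(-1)^{(N-2)/2}(u_0(-x),-u_1(-x))$. The *resonant* and *non-resonant* parts of $f$ are $f^{\rm r}=\frac12(f+Pf)$ and $f^{\rm n}=\frac12(f-Pf)$. For radial data, $f^{\rm r}$ is $(u_0,0)$ if $N\equiv2\bmod4$, and $(0,u_1)$ if $N\equiv0\bmod4$.

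### 1.2 Previous results

In odd dimensions, Duyckaerts, Kenig and Merle proved that the exterior energy controls the energy norm modulo zero modes. They treated one soliton without symmetry [DKM1] and radial multi-solitons [DKM2]. In even dimensions, Côte, Kenig and Schlag [CKS] showed that radial free waves satisfy such a bound only for the non-resonant part. Formulas for non-radial free waves are in [CL, D, LSW].

The best even-dimensional estimate with a potential that I know concerns $V_W$ and radial data. With $g=f-\Pi f$, it reads
$$\|g^{\rm n}\|^2+\sup_\sigma\frac{|g|_\sigma^2}{\langle d(\sigma)\rangle^2}\le C_J\big(E_\lambda(f)+\gamma^{2\kappa}\|f\|^2\big),\qquad \kappa=\begin{cases}1,&N=6,\\2,&N\ge8.\end{cases}\tag{1.2}$$
Collot, Duyckaerts, Kenig and Merle [CDKM] proved it for $N=6$, gave an analogue for $N=8$, and showed that the weight cannot be dropped. The case of even $N\ge8$ is the main result of Contreras Hip [CH, Theorems 1.1 and 1.2]. The proofs give constants depending on $J$.

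The statements in [CH] are printed with the six-dimensional index $Z_{-3}$, an inverted ratio in $\gamma(\lambda)$, and no logarithm in the multi-soliton weight. I read them in the scale-invariant form (1.2), following [CDKM].

### 1.3 New results

Define
$$Mf(s)=\int_0^\infty e^{-\tau}f^{\rm r}(s-\tau)\,d\tau,\qquad Df=f-Mf .$$
Let $X$ be the space of pairs $f$ such that $|f|_\sigma$ grows at most polynomially and $Df\in\mathcal H$. Put
$$\|f\|_X^2=\|Df\|^2+\|Mf(0)\|_{\mathfrak h}^2,\qquad \|f\|_\lambda^2=\|Df\|^2+\sum_j\|Mf(s_j)\|_{\mathfrak h}^2 .$$
Let $\mathcal N$ be the set of limits in $X$ of sequences $f_n\in\mathcal H$ with $E(f_n)\to0$. Let $X_j$ and $\mathcal N_j$ be the translates of $X$ and $\mathcal N$ by $s_j$.

Let $\chi_j(s)=\min\{1,(2-\operatorname{dist}(s,I_j))_+\}$. The *$j$-th piece* of $f$ is the element $f^{(j)}\in X$ determined (see Lemma 5) by
$$Df^{(j)}=\chi_jDf,\qquad Mf^{(j)}(s_j)=Mf(s_j).$$
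It equals $f$ where $\chi_j=1$. Set $\rho_\lambda(f)^2=\sum_j\operatorname{dist}_{X_j}(f^{(j)},\mathcal N_j)^2$.

In the following theorems, the constants, including $\gamma_*>0$, depend only on $N$, $V$ and $\delta$. They do not depend on $J$.

**Theorem 1 (two-sided estimate).** Let $V$ satisfy (1.1). Neither $V$ nor $f\in\mathcal H$ is assumed radial.

(a) $\mathcal N$ is a closed subspace of $X$, and $E(f)\simeq\operatorname{dist}_X(f,\mathcal N)^2$.

(b) If $\gamma\le\gamma_*$, then
$$C^{-1}\rho_\lambda(f)-C\gamma^{\delta/8}\|f\|_\lambda\le\sqrt{E_\lambda(f)}\le C\rho_\lambda(f)+C\gamma^{\delta/8}\|f\|_\lambda .$$

**Theorem 2 (classification).** Let $V$ also be radial and continuous. Then $\mathcal N$ is the orthogonal sum of its subspaces $\mathcal N_Y$ with angular dependence $Y$, where $Y$ runs over an orthonormal basis of spherical harmonics. Let $Y$ have degree $\ell$.

(a) If some $Z\in\mathcal Z\setminus\{0\}$ has angular dependence $Y$, then $\mathcal N_Y=\operatorname{span}\{(Z,0),(0,Z)\}$.

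(b) Otherwise $\mathcal N_Y$ is spanned by one resonant profile $\Phi_Y$. In $|x|>|t|$, the corresponding solution is a polynomial in $t$ of degree $\ell+\frac{N-2}2$. The profile tends to nonzero constants as $s\to\pm\infty$, so $\Phi_Y\notin\mathcal H$.

In particular, $E(f)=0$ if and only if $f\in(\mathcal Z\times\mathcal Z)\cap\mathcal H$. For $V_W$, case (a) is $\ell\le1$ and case (b) is $\ell\ge2$.

Let $f_*$ be obtained from $f$ by deleting from $f^{\rm r}$ all harmonics of type (b). For $V_W$, this keeps all of $f^{\rm n}$ and the harmonics of degree $0$ and $1$ of $f^{\rm r}$. In particular $f_*=f$ for radial $f$.

**Theorem 3 (coercivity).** Let $N\ge6$, let $V$ be as in Theorem 2, and let $\gamma\le\gamma_*$. For $f\in\mathcal H$ put $g=f_*-\Pi f$.

(a) $E_\lambda(g)\simeq\|g\|_\lambda^2$.

(b) Suppose $V\in C^2$ and $|\partial^\alpha V|\lesssim\langle x\rangle^{-4-|\alpha|}$ for $|\alpha|\le2$. Then
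$$\|g^{\rm n}\|^2+\sum_{j=1}^J\sup_{\sigma\in I_j}\frac{|g|_\sigma^2}{\langle d(\sigma)\rangle}+\int_{\mathbb R}\frac{|g|_\sigma^2}{\langle d(\sigma)\rangle^2}d\sigma\lesssim\|g\|_\lambda^2\lesssim E_\lambda(f)+\gamma^{2\kappa}\|\Pi f\|^2.\tag{1.3}$$

This implies (1.2), which is trivial for $\gamma>\gamma_*$. The power of the logarithm in the supremum is halved, and the old weight is now summed over all scales. Theorem 3 also covers linearized $k$-equivariant wave maps for $k\ge2$, where $N=2k+2$ and $V=-8k^2r^{2k-2}(1+r^{2k})^{-2}$.

**Theorem 4 (optimality).** Let $V=V_W$.

(a) Let $N\ge6$, $\gamma\le\gamma_*$, and let $d(\sigma)$ be large. There is a radial $g\in\mathcal H$ with $\Pi g=0$ and $E_\lambda(g)\lesssim1/d(\sigma)$, such that $|g|_{\sigma'}\gtrsim1$ whenever $|\sigma'-\sigma|\le d(\sigma)/8$. Hence neither weight in (1.3) can be improved by a factor tending to infinity with $d$.

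(b) Let $N\ge4$ and let $a(\sigma)>0$ be any weight. The inequality $\sup_\sigma a(\sigma)|f|_\sigma^2\le CE(f)$ fails in each spherical harmonic of degree $\ge2$. It also fails on each subspace of finite codimension in $\mathcal H$.

The general scheme of a free estimate, compactness and rigidity comes from [DKM1]. Non-radiative solutions that are polynomial in time appear in [KLLS, CL, CDKM, CH]. The main new step is to pass to the space $X$, where the free radiation map is onto and Fredholm theory applies. We use no exterior estimates on shifted cones.

From now on $L=-\log\gamma\ge12$. Fix a smooth partition of unity $\eta_k(s)=\eta(s-k)$, $k\in\mathbb Z$, with $\operatorname{supp}\eta\subset(-1,1)$. Then $\|\eta_kf\|\lesssim|f|_k$ and $\sum_k|f|_k^2=2\|f\|^2$.

## 2. The space $X$

Let $\mathfrak h^{\rm r}$ be the resonant part of $\mathfrak h$.

**Lemma 5.** The map $f\mapsto(Df,Mf(0))$ is a bijection of $X$ onto $\mathcal H\times\mathfrak h^{\rm r}$, so $X$ is a Hilbert space. The inclusion $\mathcal H\subset X$ is continuous and dense, and $\|f\|_\lambda\lesssim\|f\|$. Moreover,
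$$\|f^{\rm n}\|^2+\sup_\sigma\frac{|f|_\sigma^2}{\langle\sigma\rangle}+\int\frac{|f|_\sigma^2}{\langle\sigma\rangle^2}d\sigma\lesssim\|f\|_X^2 .\tag{2.1}$$

*Proof.* Put $z=Df$ and $v=Mf$. Then $v'=f^{\rm r}-v=z^{\rm r}$, so
$$f=z+v,\qquad v(s)=v(0)+\int_0^sz^{\rm r}.\tag{2.2}$$
Conversely, given $z$ and $v(0)$, formula (2.2) defines an $f$ of polynomial growth with $f^{\rm r}=v+v'$. Integration by parts gives $Mf=v$. This proves bijectivity.

By (2.2), $f^{\rm n}=z^{\rm n}$ and $|f|_\sigma\lesssim|z|_\sigma+\|v(\sigma)\|_{\mathfrak h}$. The Cauchy–Schwarz and Hardy inequalities give
$$\|v(\sigma)-v(0)\|_{\mathfrak h}^2\le|\sigma|\,\|z\|^2,\qquad\int\sigma^{-2}\|v(\sigma)-v(0)\|_{\mathfrak h}^2\,d\sigma\le4\|z\|^2 .$$
This proves (2.1).

On resonant data, $M$ is the Fourier multiplier $(1+i\xi)^{-1}$ in $s$. Hence $\|Df\|+\|Mf\|_{H^1(\mathbb R;\mathfrak h)}\lesssim\|f\|$. Since the $s_j$ are separated, $\|f\|_\lambda\lesssim\|f\|$.

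For density, take $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\varphi_R=\varphi(\cdot/R)$. Then $f_R=\varphi_Rf+\varphi_R'v$ belongs to $\mathcal H$, with $Mf_R=\varphi_Rv$ and $Df_R=\varphi_Rz+\varphi_R'v$. Finally,
$$\|\varphi_R'v\|^2\lesssim\int_{|s|\ge R}s^{-2}\|v\|_{\mathfrak h}^2\,ds+R^{-2}\|z\|^2\to0.\qquad\blacksquare$$

Write $b_j=\|f^{(j)}\|_{X_j}$. The cutoffs satisfy $\sum_j\|\chi_jz\|^2\simeq\|z\|^2$, and $|f|_\sigma=|f^{(j)}|_\sigma$ for $\sigma\in I_j$. Applying (2.1) to each piece proves the first inequality in (1.3). It also gives, for any fixed $c>0$,
$$\sum_jb_j^2\simeq\|f\|_\lambda^2,\qquad|f^{(j)}|_k\lesssim\langle k-s_j\rangle^{1/2}b_j,\qquad\sum_ke^{-c\,d(k)}|f|_k^2\lesssim\|f\|_\lambda^2.\tag{2.3}$$

## 3. An operator that measures exterior energy

### 3.1 Free waves

Let $\Theta$ and $\Xi$ be the Fourier multipliers in $s$ with symbols
$$\Theta(\xi)=i\tanh\frac{\pi\xi}2,\qquad\Xi(\xi)=\frac{\xi\coth(\pi\xi/2)}{1+i\xi}.$$
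Then $\Xi$ is invertible on $\mathcal H$, and $\Xi\Theta=D$ on resonant data.

Let $\mathcal I(u_0,u_1)=(|\nabla|^{-1}u_1,-|\nabla|u_0)$. This operator is unitary, commutes with dilations, anticommutes with $P$, and satisfies $\mathcal I^2=-1$. Let $E_0^\pm$ be the exterior energies of a free wave as $t\to\pm\infty$.

**Lemma 6.** $E_0^\pm(f)\simeq\|f^{\rm n}\pm\mathcal I\Theta f^{\rm r}\|^2$.

*Proof.* We use the radiation formula of Côte and Laurent [CL, Theorem 1.1 and Corollary 1.3]. With the unitary Fourier transform and $\tau=(N-1)\pi/4$, it states that $E_0^+(f)=\|G\|^2_{L^2(\mathbb R_+\times\mathbb S)}$, where
$$G(y,\omega)=\frac1{2\sqrt\pi}\int_{\mathbb R}e^{i(y\rho-\tau\operatorname{sgn}\rho)}|\rho|^{\frac{N-1}2}\big(\hat u_1(\rho\omega)-i\rho\,\hat u_0(\rho\omega)\big)d\rho .$$
Data even and odd in $x$ contribute orthogonally to both sides of the lemma. So assume $f(-x)=(-1)^pf(x)$ with $p\in\{0,1\}$. Put $g_0=\rho^{(N+1)/2}\hat u_0(\rho\omega)$, $g_1=\rho^{(N-1)/2}\hat u_1(\rho\omega)$ and $\tau'=\tau+p\pi/2$. Then
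$$G=\frac{i^p}{\sqrt\pi}\int_0^\infty\big(\cos(y\rho-\tau')g_1+\sin(y\rho-\tau')g_0\big)d\rho .$$
Let $\mathcal C_\pm g(y)=(2\pi)^{-1/2}\int_0^\infty(\cos y\rho\pm\sin y\rho)g(\rho)\,d\rho$. Up to a factor of modulus one, there are two cases.

- If $(u_0,0)$ has resonant parity, then $\tau'\equiv\pi/4\bmod\pi$ and $G=\mathcal C_+g_1-\mathcal C_-g_0$.
- If $(0,u_1)$ has resonant parity, then $\tau'\equiv-\pi/4\bmod\pi$ and $G=\mathcal C_+g_0+\mathcal C_-g_1$.

Now use the Mellin transform on $L^2(\mathbb R_+)$. By the classical formulas for the cosine and sine transforms, $\mathcal C_\pm$ sends $\rho^{z-1}$, with $z=\frac12-i\xi$, to $m_\pm y^{-z}$, where
$$m_\pm=(2\pi)^{-1/2}\Gamma(z)\big(\cos\tfrac{\pi z}2\pm\sin\tfrac{\pi z}2\big).$$
Since $|\Gamma(z)|^2=\pi/\cosh\pi\xi$,
$$|m_+|^2=\tfrac12(1+\operatorname{sech}\pi\xi)\in[\tfrac12,1],\qquad m_-/m_+=\Theta(\xi).$$
The Fourier transform reverses dilations, so $\rho^{-1/2-i\xi}$ corresponds to the frequency $e^{i\xi s}$. Thus $\|G\|\simeq\|u_1-\Theta|\nabla|u_0\|_{L^2}$ in the first case, and $\|G\|\simeq\||\nabla|u_0+\Theta u_1\|_{L^2}$ in the second. This is the claim for $E_0^+$. Replacing $u_1$ by $-u_1$ gives the claim for $E_0^-$. ∎

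### 3.2 Sources

Let $\Omega=\{|x|>|t|\}$, and let $S_0(t)$ be the free flow on $\mathcal H$. For $F\in L^1_tL^2_x$ vanishing outside $\Omega$, put
$$h^\pm=\int_0^{\pm\infty}S_0(-t)(0,F(t))\,dt,\qquad h_e=\tfrac12(h^++h^-),\qquad h_o=\tfrac12(h^+-h^-),$$
$$\mathcal RF=Dh_e+\mathcal I(\Theta h_o^{\rm r}-\Xi h_o^{\rm n}).$$
The map $\mathcal R:L^1L^2\to\mathcal H$ is bounded.

Suppose $\Box u=F$ with data $f$. Then $u$ scatters to the free waves with data $f+h^\pm$. We have
$$(f+h^\pm)^{\rm n}\pm\mathcal I\Theta(f+h^\pm)^{\rm r}=a\pm\mathcal Ib,$$
where $a=(f+h_e)^{\rm n}+\mathcal I\Theta h_o^{\rm r}$ is non-resonant and $b=\Theta(f+h_e)^{\rm r}-\mathcal Ih_o^{\rm n}$ is resonant. Lemma 6 therefore gives
$$\text{exterior energy of }u\simeq\|a\|^2+\|b\|^2\simeq\|a+\Xi b\|^2=\|Df+\mathcal RF\|^2.\tag{3.1}$$

For a function on $\Omega$ and $l\in\mathbb Z$, define
$$\{u\}_l=\operatorname*{ess\,sup}_{e^l\le r<e^{l+1},\ |t|<r}r^{\frac{N-2}2}\|u(t,r\,\cdot)\|_{L^2(\mathbb S)} .$$
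We will repeatedly use the bound $\sum_le^{-a|m-l|-b|l-k|}\lesssim e^{-c|m-k|}$, valid when $0<c\le\min(a,b)$ and $c<\max(a,b)$.

**Lemma 7.** $|\mathcal RF|_m\lesssim\sum_le^{-|m-l|/3}\{r^2F\}_l$.

*Proof.* For integers $i\le l$, let $F_{l,i}$ be the restriction of $F$ to $\{e^l\le r<e^{l+1},\ e^i\le r-|t|<e^{i+1}\}$. Direct integration gives
$$\|F_{l,i}\|_{L^1L^2}\lesssim e^{(i-l)/2}\{r^2F\}_l.$$
By finite speed of propagation, its contribution to $h^\pm$ is supported in $e^i\le|x|\le e^{l+2}$. Only $i\le m+1$ and $l\ge m-3$ contribute to $|h^\pm|_m$. Summing gives $|h^\pm|_m\lesssim\sum_le^{-|m-l|/2}\{r^2F\}_l$.

It remains to show that $|B\eta_kh|_m\lesssim e^{-|m-k|/2}|h|_k$ for $B=D,\Theta,\Xi,\mathcal I$. The first three have symbols bounded and holomorphic in $|\operatorname{Im}\xi|<3/4$. They are therefore bounded for the norms $\|e^{\pm s/2}h\|$, which gives the estimate.

For $\mathcal I$, scale to $k=0$. Off the diagonal, the kernels of $|\nabla|$ and $|\nabla|^{-1}$ are multiples of $|x-y|^{-N-1}$ and $|x-y|^{1-N}$. Since $N\ge4$, they give $|\mathcal I\eta_0h|_m\lesssim e^{-|m|}|h|_0$ for $|m|\ge3$. Unitarity handles the remaining $m$. ∎

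### 3.3 Potentials

Fix $A>0$. Call $U$ *admissible* if it satisfies (1.1) with some constant, and $r^2|U|\le A$. The estimates below depend on $U$ only through $A$ and $\delta$. This is the source of the uniformity in $J$, since
$$r^2|V_\lambda|\lesssim\sum_je^{-\delta|s-s_j|}\lesssim e^{-\delta d(s)}.$$

By finite speed of propagation, replacing $U$ by $1_\Omega U$ does not change a solution in $\Omega$. So consider
$$(\Box+1_\Omega U)u=F,\qquad(u,\partial_tu)(0)=f\in\mathcal H,\tag{3.2}$$
with $F$ as in §3.2. Hardy's inequality gives $\|1_\Omega Uu(t)\|_{L^2}\le C_U\langle t\rangle^{-1-\delta}\|\nabla u(t)\|_{L^2}$. By Gronwall's lemma the energy stays bounded and $1_\Omega Uu\in L^1L^2$. In particular, the limits defining $E_\lambda$ exist.

**Lemma 8.** The solution of (3.2) satisfies
$$\{u\}_l\lesssim\sum_ke^{-|l-k|/2}\big(|f|_k+\{r^2F\}_k\big).$$

*Proof.* Decompose $f=\sum\eta_kf$ and $F=\sum1_{\{k\le s<k+1\}}F$. The $k$-th piece of $F$ has $L^1L^2$ norm $\lesssim\{r^2F\}_k$. By linearity and scaling it suffices to treat the pieces with $k=0$.

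Then $u=0$ for $r>|t|+e$. Also $u=0$ at points of $\Omega$ with $r<e^{-2}$, because their domain of dependence lies in $|x|<2e^{-2}<e^{-1}$. For $|t|<r<|t|+e$,
$$r^{\frac{N-1}2}\|u(t,r\,\cdot)\|_{L^2(\mathbb S)}\le\int_r^{|t|+e}\rho^{\frac{N-1}2}\|\partial_\rho u(t,\rho\,\cdot)\|_{L^2(\mathbb S)}d\rho\le e^{1/2}\|\nabla u(t)\|_{L^2}.\tag{3.3}$$
Consequently,
$$\|1_\Omega Uu(t)\|_{L^2}\lesssim A\langle t\rangle^{-2}\|\nabla u(t)\|_{L^2}.\tag{3.4}$$
Gronwall's lemma gives $\|\nabla_{t,x}u(t)\|_{L^2}\lesssim\|f\|+\|F\|_{L^1L^2}$. Now (3.3) gives $\{u\}_l\lesssim1_{\{l\ge-2\}}e^{-l/2}(\|f\|+\|F\|_{L^1L^2})$. ∎

When $F=0$, define
$$K_Uf=-\mathcal R(1_\Omega Uu),\qquad T_U=D+K_U.$$
We write $K,K_j,K_\lambda$ and $T,T_j,T_\lambda$ for $U=V,V_j,V_\lambda$. By (3.1),
$$E_\lambda(f)\simeq\|T_\lambda f\|^2.\tag{3.5}$$

**Lemma 9.** Let $U,U'$ be admissible, and suppose $r^2|U-U'|\le Ae^{-\delta\operatorname{dist}(s,\Sigma)}$ for a set $\Sigma\subset\mathbb R$. Then
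$$|(K_U-K_{U'})\eta_kf|_m\lesssim e^{-\delta|m-k|-\delta\operatorname{dist}(k,\Sigma)}|f|_k .$$

*Proof.* Let $u,u'$ be the two solutions with data $\eta_kf$. Then $w=u-u'$ solves (3.2) with zero data and source $F=-1_\Omega(U-U')u'$, and
$$(K_U-K_{U'})\eta_kf=\mathcal R(F-1_\Omega Uw).$$
By Lemma 8 and $\delta\le\frac14$,
$$\{r^2F\}_l\lesssim e^{-\delta\operatorname{dist}(l,\Sigma)-|l-k|/2}|f|_k\le e^{-\delta\operatorname{dist}(k,\Sigma)-|l-k|/4}|f|_k .$$
A second application of Lemma 8 gives the same final bound for $\{r^2Uw\}_l$. Lemma 7 concludes the proof. ∎

Taking $U'=0$ gives a bound on $K_U$ itself.

## 4. Proof of Theorem 1

**(a)** By Lemma 9 and (2.1), $\|K\eta_kf\|\lesssim e^{-\delta|k|}\langle k\rangle^{1/2}\|f\|_X$. Hence $\sum_kK\eta_k$ converges in operator norm and extends $K$ to a map $X\to\mathcal H$.

Each $K\eta_k$ is compact. Indeed, let $f_n\rightharpoonup0$ in $X$, and let $u_n$ be the solution with data $\eta_kf_n$. For fixed $t$, the functions $u_n(t)$ tend weakly to $0$ in $\dot H^1$ and are supported in a fixed ball. They therefore tend to $0$ in $L^2$. By (3.4) and dominated convergence, $1_\Omega Vu_n\to0$ in $L^1L^2$. Thus $K\eta_k$, and hence $K$, is compact.

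By Lemma 5, $D:X\to\mathcal H$ has a bounded right inverse $B$. The operator $TB=1+KB$ is Fredholm. So the range of $T$ contains a closed subspace of finite codimension, and is therefore closed. The open mapping theorem gives
$$\|Tf\|\simeq\operatorname{dist}_X(f,\ker T)\qquad(f\in X).\tag{4.1}$$
By (3.5) and the density of $\mathcal H$, we have $\ker T=\mathcal N$. This proves (a).

**(b)** We may assume $J\ge2$. By (3.5) and (4.1),
$$E_\lambda(f)\simeq\sum_j\|\chi_jT_\lambda f\|^2,\qquad\rho_\lambda(f)^2\simeq\sum_j\|T_jf^{(j)}\|^2.$$
It therefore suffices to prove
$$\sum_j\|\chi_jT_\lambda f-T_jf^{(j)}\|^2\lesssim e^{-\delta L/4}\|f\|_\lambda^2.\tag{4.2}$$
Let $\mathcal A_j=\{k\in\mathbb Z:|k-s_j|\le L/4\}$ and $g_j=\sum_{k\in\mathcal A_j}\eta_kf=\sum_{k\in\mathcal A_j}\eta_kf^{(j)}$. Since $Df^{(j)}=\chi_jDf$, the $j$-th difference in (4.2) equals
$$\chi_jK_\lambda(f-g_j)-(1-\chi_j)K_\lambda g_j+(K_\lambda-K_j)g_j-K_j(f^{(j)}-g_j).$$
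Apply Lemma 9 and (2.3), with input index $k$ and output index $m$.

- In the second term, $k\in\mathcal A_j$ and $m\notin I_j$, so $|m-k|\ge L/4$. Its norm is $\lesssim e^{-\delta L/4}b_j$.
- In the third term, $\Sigma=\{s_i:i\ne j\}$ and $\operatorname{dist}(k,\Sigma)\ge3L/4$. Its norm is $\lesssim L^{3/2}e^{-3\delta L/4}b_j$.
- In the fourth term, $\Sigma=\{s_j\}$ and $|k-s_j|>L/4$. Its norm is $\lesssim e^{-\delta L/8}b_j$.

These three terms satisfy (4.2), by (2.3).

In the first term, $k\notin\mathcal A_j$ and $\operatorname{dist}(m,I_j)\le3$. We claim that $|m-k|+d(k)\ge L/4$. This is clear if $k\in I_j$. If $k\in I_i$ with $i\ne j$, the sum is at least $|m-s_i|\ge L/2-3\ge L/4$. Therefore
$$|\chi_jK_\lambda(f-g_j)|_m\lesssim e^{-\delta L/8}\sum_ke^{-\delta|m-k|/2}e^{-\delta d(k)/2}|f|_k .$$
Each $m$ occurs for at most two values of $j$. Young's inequality and the last bound in (2.3) give (4.2). ∎

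## 5. Proof of Theorem 2

Since $V$ is radial, $T$ commutes with the projection onto each harmonic $Y$. It also commutes with $P$: the symmetry $u\mapsto(-1)^{(N-2)/2}u(-t,-x)$ sends $(h_e,h_o)$ to $(Ph_e,-Ph_o)$, and $\mathcal I$ anticommutes with $P$. The same is true of $T_\lambda$. This gives the orthogonal decomposition of $\mathcal N$.

Fix $Y$, and put $\nu=\ell+\frac{N-2}2$, a positive integer.

**Step 1: existence.** Exactly one of the constants $(Y,0),(0,Y)\in\mathfrak h$ is resonant. On resonant data with angular dependence $Y$, the map $D:X\to\mathcal H$ is therefore onto with a one-dimensional kernel. Its compact perturbation $T$ has index $1$ there. Hence $\mathcal N_Y$ contains a nonzero resonant element.

**Step 2: equations along characteristics.** Let $f\in X$ have angular dependence $Y$. Define $u$ in $\Omega$ as the locally finite sum of the solutions with data $\eta_kf$, and write $u=r^{-(N-1)/2}w(t,r)Y$. Then $w$ is continuous on $\{r>|t|\}$, and
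$$w_{tt}-w_{rr}+qw=0,\qquad q=\frac{\nu^2-1/4}{r^2}+V,\qquad|q|\le\frac{A_\nu}{r^2}.$$
Lemma 8 and (2.1) give
$$|w|\lesssim\|f\|_X\,\mu(r),\qquad\mu(r)=r^{1/4}+r^{3/4}.\tag{5.1}$$
Put $Q_\pm w(t,r)=\int_0^\infty(qw)(t\pm\tau,r+\tau)\,d\tau$. If $f\in\mathcal H$, then for each $t$ and $b>0$, and for almost every $r>|t|$,
$$(w_t-w_r)(t,r)-\int_0^b(qw)(t+\tau,r+\tau)\,d\tau=(w_t-w_r)(t+b,r+b).$$
We have $|w_t-w_r|\lesssim r^{(N-1)/2}\|\nabla_{t,x}u\|_{L^2(\mathbb S)}+|w|/r$. Take $L^2$ norms on compact $r$-intervals and let $b\to\infty$. This gives
$$\|(w_t-w_r-Q_+w)(t)\|_{L^2(r>|t|)}\lesssim\sqrt{E(f)}.$$
The other time direction gives the same bound for $w_t+w_r+Q_-w$.

Now let $f\in\mathcal N_Y$, and approximate it in $X$ by finite-energy data in the same harmonic. Their exterior energies tend to $0$, and (5.1) allows passage to the limit. We obtain, in distributions,
$$w_t=\tfrac12(Q_+-Q_-)w,\qquad w_r=-\tfrac12(Q_++Q_-)w.\tag{5.2}$$

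**Step 3: $w$ is a polynomial in $t$.** Suppose $\partial_t^kw$ is continuous, satisfies (5.2), and has $C_k:=\sup r^k|\partial_t^kw|/\mu(r)<\infty$. This holds for $k=0$. The right sides of (5.2) are then continuous, so $\partial_t^kw\in C^1$, and
$$|\partial_t^{k+1}w|,\ |\partial_r\partial_t^kw|\le A_\nu C_k\int_r^\infty\rho^{-k-2}\mu(\rho)\,d\rho\le\frac{A_\nu C_k}{k+1/4}\,r^{-k-1}\mu(r).\tag{5.3}$$
We may thus differentiate (5.2) in $t$, and the hypothesis holds for $k+1$.

For $k\ge1$, $\partial_t^kw\to0$ as $r\to\infty$. Integrating (5.3) in $r$ from infinity gives
$$C_k\le\frac{A_\nu}{(k+1/4)(k-3/4)}\,C_k .$$
So $C_k=0$ for large $k$. If $f\ne0$, then $w=\sum_{k=0}^mw_k(r)t^k/k!$ with $w_m\ne0$, and
$$w_k''-qw_k=w_{k+2},\qquad|w_k|+r|w_k'|=O(r^{-k}\mu(r)).\tag{5.4}$$

**Step 4: the coefficients.** The substitution $\psi=r^{1/2}y(s)$ turns $\psi''=q\psi$ into $y''=(\nu^2+e^{2s}V)y$, where $e^{2s}V\in L^1(ds)$. By Levinson's theorem [CoL, Chapter 3, Theorem 8.1], at each end there is a basis of solutions with $(y,y')\sim e^{\pm\nu s}(1,\pm\nu)$.

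Let $\psi$ be the solution with $\psi\sim r^{1/2-\nu}$ at infinity. In case (a), $|\psi|+r|\psi'|=O(r^{1/2+\nu})$ at $0$, and we may take $Z=r^{-(N-1)/2}\psi Y$. In case (b), $r^{\nu-1/2}\psi$ has a nonzero limit at $0$.

The top coefficient $w_m$ solves $w_m''=qw_m$ and is $O(r^{3/4-m})$ at infinity. Hence $w_m=c\psi$ with $c\ne0$, and $m\le\nu$.

*Case (a).* If $m\ge2$, then
$$(\psi w_{m-2}'-\psi'w_{m-2})'=c\psi^2.$$
By (5.4), the bracket is $O(r^{\nu-m+7/4})$ at $0$ and $O(r^{9/4-\nu-m})$ at infinity. It vanishes at both ends, which is impossible. Thus $m\le1$, and both $w_0$ and $w_1$ are multiples of $\psi$.

Conversely, $(Z,0)$ lies in $\mathcal H$ and is non-radiative. If $\nu\ge2$, then $Z$ and $r\nabla Z$ lie in $L^2$, so the same holds for $(0,Z)$, whose solution is $tZ$. If $\nu=1$, then $(Z,0)$ is non-resonant, so the element found in Step 1 is a multiple of $(0,Z)$. This proves (a).

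*Case (b).* The bound $w_m=O(r^{1/4-m})$ at $0$ forces $m\ge\nu$. So every nonzero element of $\mathcal N_Y$ has $m=\nu$ and $w_\nu=c\psi$ with $c\neq0$. With Step 1, this shows that $\mathcal N_Y$ is spanned by one resonant element $\Phi$.

By Lemma 9 and (2.1), $|D\Phi|_k=|K\Phi|_k=O(e^{-\delta|k|/2})$. By (2.2), there are constants $c_\pm\in\mathfrak h$ with $|\Phi-c_\pm|_\sigma\to0$ as $\sigma\to\pm\infty$.

To see that $c_\pm\ne0$, put $\beta_k(r)=\sup_{|t|<r}r^{k-1/2}|\partial_t^kw|$. By Lemma 8, $\beta_0$ is bounded, and it tends to $0$ at any end where $c_\pm=0$. By (5.2),
$$\beta_{k+1}(r)\le A_\nu\int_1^\infty\rho^{-k-3/2}\beta_k(\rho r)\,d\rho .$$
By dominated convergence, $\beta_\nu$ would tend to $0$ at that end too. This contradicts $w_\nu=c\psi$. ∎

## 6. Proofs of Theorems 3 and 4

Let $N\ge6$. By Step 4, every $Z\in\mathcal Z$ satisfies
$$|Z|+r|\nabla Z|\lesssim\langle r\rangle^{2-N}\|Z\|_{\dot H^1}.\tag{6.1}$$
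Let $\mathcal Z_j$ be the translate of $\mathcal Z\times\mathcal Z$ by $s_j$. For $z\in\mathcal Z_j$, (6.1) gives $|z|_k\lesssim e^{-|k-s_j|}\|z\|$. So the $\mathcal H$-orthogonal projection $\pi_j$ onto $\mathcal Z_j$ extends to a bounded projection on $X_j$, with
$$\|\pi_jh\|\lesssim\sum_ke^{-|k-s_j|}|h|_k.\tag{6.2}$$
Also $|\langle z_i,z_j\rangle|\lesssim\gamma^{|i-j|/2}\|z_i\|\|z_j\|$ for $z_i\in\mathcal Z_i$ and $z_j\in\mathcal Z_j$. For small $\gamma_*$, Schur's test and duality give
$$\Big\|\sum_jz_j\Big\|^2\simeq\sum_j\|z_j\|^2,\qquad\|\Pi h\|^2\lesssim\sum_j\|\pi_jh\|^2.\tag{6.3}$$

### Proof of Theorem 3(a)

We have $g=g_*$ and $\pi_jg=0$ for all $j$. Put $b_j=\|g^{(j)}\|_{X_j}$. The upper bound on $E_\lambda(g)$ follows from Theorem 1(b), since $\rho_\lambda(g)^2\le\sum b_j^2$.

The map $h\mapsto h_*$ is an orthogonal projection in $X_j$. It fixes $g^{(j)}$ and, by Theorem 2, maps $\mathcal N_j$ onto $\mathcal Z_j$. Since $1-\pi_j$ is bounded and vanishes on $\mathcal Z_j$,
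$$b_j\lesssim\operatorname{dist}_{X_j}(g^{(j)},\mathcal N_j)+\|\pi_jg^{(j)}\|.$$
By (6.2),
$$\|\pi_jg^{(j)}\|=\|\pi_j(g^{(j)}-g)\|\lesssim\sum_{k\notin I_j}e^{-|k-s_j|}\big(|g^{(j)}|_k+|g|_k\big).$$
For $k\notin I_j$ we have $e^{-|k-s_j|}\le e^{-L/4}e^{-|k-s_j|/4}e^{-d(k)/4}$. Cauchy–Schwarz and (2.3) then give $\sum_j\|\pi_jg^{(j)}\|^2\lesssim\gamma^{1/2}\|g\|_\lambda^2$. By Theorem 1(b),
$$\|g\|_\lambda\lesssim\sqrt{E_\lambda(g)}+\gamma^{\delta/8}\|g\|_\lambda .$$
For small $\gamma_*$ the last term is absorbed. ∎

### Proof of Theorem 3(b)

The first inequality in (1.3) was proved in Section 2. Since $T_\lambda$ commutes with $f\mapsto f_*$, (3.5) gives $E_\lambda(f_*)\lesssim E_\lambda(f)$. By part (a), it remains to show that
$$E_\lambda(\Pi f)\lesssim\gamma^{2\kappa}\|\Pi f\|^2.\tag{6.4}$$
In Euclidean variables write $\Pi f=\sum_j(Z_j^0,Z_j^1)$, where $(Z_j^0,Z_j^1)\in\mathcal Z_j$ has norm $c_j$. Put $y_j=s-s_j$. We construct a function $u_{\rm app}$ with data $\Pi f$ and zero exterior energy, such that $F=(\Box+V_\lambda)u_{\rm app}$ satisfies
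$$r^{N/2+1}|F|\lesssim\gamma^\kappa\sum_{i,j}2^{-|i-j|}c_j\big(e^{-|y_i|}+e^{-|y_j|}\big)\quad\text{in }\Omega.\tag{6.5}$$

This suffices. By Schur's test and (6.3), it gives $\sum_l\{r^2F\}_l^2\lesssim\gamma^{2\kappa}\|\Pi f\|^2$. In $\Omega$, the true solution is $u_{\rm app}-w$, where $w$ solves (3.2) with $U=V_\lambda$, zero data and source $1_\Omega F$. Lemmas 7 and 8 and (3.1) bound the exterior energy of $w$ by $C\sum_l\{r^2F\}_l^2$, which proves (6.4).

Start with $\sum_j(Z_j^0+tZ_j^1)$, which has zero exterior energy by (6.1). Its error is $\sum_{i\ne j}V_i(Z_j^0+tZ_j^1)$. We have $|y_i|+|y_j|\ge|i-j|L$, and in $\Omega$,
$$r^{N/2+1}|V_iZ_j^0|\lesssim c_je^{-2|y_i|-\frac{N-2}2|y_j|},\qquad r^{N/2+1}|tV_iZ_j^1|\lesssim c_je^{-2|y_i|-\frac{N-4}2|y_j|}.$$
Both right sides are at most $c_j\gamma^{|i-j|}e^{-|y_i|}$. This proves (6.5) for $N=6$, and handles all terms with $|i-j|\ge2$. When the coefficient of $|y_j|$ is at least $3$, they are at most $c_j\gamma^{2|i-j|}e^{-|y_j|}$.

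The only remaining terms are $tV_iZ_j^1$ with $N=8$ and $i=j\pm1$. In this dimension,
$$r^4(|Z_j^1|+r|\nabla Z_j^1|)\lesssim c_j\min(e^{4y_j},e^{-2y_j}).\tag{6.6}$$
If $i=j+1$, then $r^2|V_i|\lesssim\gamma^2e^{-2y_j}$. So $r^5|tV_iZ_j^1|\lesssim c_j\gamma^2e^{-2|y_j|}$, as required.

If $i=j-1$, add the corrector $w_j=-\frac{t^3}6V_iZ_j^1$ to the approximate solution. It has zero data and zero exterior energy, and
$$tV_iZ_j^1+(\Box+V_\lambda)w_j=\frac{t^3}6\big(2\nabla V_i\cdot\nabla Z_j^1+Z_j^1\Delta V_i\big)+\sum_{k\ne j}V_kw_j .$$
Since $\nabla V(0)=0$, we have $r^3|\nabla V_i|+r^4|\Delta V_i|\lesssim\min(e^{4y_i},e^{-2y_i})$. Also $e^{-2y_j}\le\gamma^2e^{-2y_i}$. By (6.6), $r^5$ times the first term on the right is $O(c_j\gamma^2e^{-2|y_i|})$. Finally,
$$r^5|V_kw_j|\lesssim c_je^{-2|y_k|-2|y_j|-2|y_i|}\le c_j\gamma^{2|k-j|}e^{-2|y_i|},$$
which sums over $k\ne j$ to the same bound. This proves (6.5). ∎

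### Proof of Theorem 4

**(a)** Write $d=d(\sigma)$, and let $c\in\mathfrak h^{\rm r}$ be a radial unit vector. Take $\varphi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Put
$$v(s)=\varphi\Big(\frac{s-\sigma}d\Big)c,\qquad f=v+v'.$$
Then $Mf=v$ vanishes at every $s_j$, and $Df=v'$. Hence $\|f\|_\lambda^2\lesssim1/d$.

The support of $f$ lies at distance at least $d/2$ from every $s_j$. By (6.2) and (6.3), $\|\Pi f\|\lesssim de^{-d/2}$. So $g=f-\Pi f$ is radial and satisfies $|g|_{\sigma'}\gtrsim1$ for $|\sigma'-\sigma|\le d/8$. By Theorem 3(a), $E_\lambda(g)\lesssim1/d$. Both weighted terms in (1.3) are $\gtrsim1/d$ for this $g$, which proves their optimality.

**(b)** If $Y$ has degree $\ge2$, approximate $\Phi_Y$ in $X$ by $f_n\in\mathcal H$ with the same angular dependence. Then $E(f_n)\to0$, while $|f_n|_\sigma\to|\Phi_Y|_\sigma$, which is nonzero for some $\sigma$.

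For a subspace of codimension $p$, take $p+1$ such sequences in mutually orthogonal harmonics. For each $n$, some linear combination with a unit coefficient vector lies in the subspace. Along a subsequence, these combinations converge in $X$ to a nonzero element of $\mathcal N$, and the same argument applies. ∎
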